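\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unitary representations of purely bad parity]{A short proof of the classification of unitary representations of $p$-adic $\Sp_{2n}$ and $\SO_{2n+1}$ of purely bad parity}
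\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lo proved that a representation of purely bad parity of a $p$-adic symplectic or split odd special orthogonal group is unitary exactly when it is of Arthur type, apart from one extra family for the symplectic group. We give a shorter proof. One lemma on inductions from three representations replaces the case-by-case computation of derivatives. A direct study of one intertwining operator replaces the classification of complementary Arthur representations and the use of extended multi-segments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The unitary dual of a reductive $p$-adic group is known only in special cases. Tadi\'c determined it for general linear groups (\cite{Tad86}). For classical groups, one knows the generic part (\cite{LMT04}), the unramified part (\cite{Bar10,MuT11}), and the part of corank at most four (\cite{Tad23,LLW26}).

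Let $F$ be a finite extension of $\mathbb{Q}_p$, let $G_n$ denote $\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$, and put $\nu=\lvert\det\rvert$. Atobe and M\'inguez (\cite{AM25}) showed that, in good parity, the unitary representations of $G_n$ are those of Arthur type. The opposite extreme was treated by Lo (\cite{Lo26}), whose result we now recall.

Throughout, $\rho$ denotes a self-dual irreducible supercuspidal representation of some $\GL_{d_\rho}(F)$, and $\one$ denotes the trivial representation of $G_0$. There is exactly one $\alpha_\rho\geq0$ for which $\rho\nu^{\alpha_\rho}\rtimes\one$ is reducible. By \cite{Sha90,Sha92}, it lies in $\{0,\frac12,1\}$, and it equals $1$ precisely when $G_n$ is symplectic and $\rho$ is the trivial character $\nu^0$ of $\GL_1(F)$.

\begin{defn}\label{def:pbp}
Call $\rho\nu^x$ \emph{good} if $x\in\alpha_\rho+\Z$, and \emph{bad} if $x\in\alpha_\rho+\frac12+\Z$. A representation of a general linear group is good (resp.\ bad) if all members of its supercuspidal support are. An irreducible representation of $G_n$ is of \emph{purely bad parity} if it is a subquotient of $\sigma\rtimes\one$ for some bad $\sigma$.
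\end{defn}

By the uniqueness of the supercuspidal support, this agrees with \cite[Definition~1.1]{Lo26}. The purpose of this paper is to give a simpler proof of the following theorem.

\begin{thm}[{Lo, \cite[Theorem~1.2]{Lo26}}]\label{thm:main}
A representation $\pi$ of $G_n$ of purely bad parity is unitary if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\pi$ is of Arthur type;
\item $G_n=\Sp_{2n}(F)$ and $\pi\cong\nu^{1/2}\rtimes\pi'$, where $\pi'$ is a representation of $\Sp_{2n-2}(F)$ of Arthur type, necessarily of purely bad parity.
\end{enumerate}
The induction in \textup{(ii)} is irreducible for every such $\pi'$.
\end{thm}

As explained in \cite[\S1]{Lo26}, this settles the remaining case of Ciubotaru's conjecture for $\SO_{2n+1}(F)$.

Here is the main idea. By a theorem of M{\oe}glin, the representations in (i) are the inductions $U\rtimes\one$, where $U$ is a product of bad Speh representations. Let $\pi$ be unitary, and suppose that every segment occurs in its $L$-parameter an even number of times. There are then products $U_+$ and $U_-$ of bad Speh representations, with no common factor, such that $\tau=U_+\rtimes\one$ is the Langlands subquotient of $U_-\rtimes\pi$. By unitarity, $\tau$ is a subrepresentation. Our key observation (Lemma~\ref{lem:key}) is that in this situation, for any bad irreducible $\sigma$,
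\[
\sigma\rtimes\tau\ \text{ irreducible}\quad\Longrightarrow\quad\sigma\times U_-\ \text{ irreducible}.
\]
If $u$ were a factor of $U_-$, then $\sigma=u\nu^{-1}$ would violate this, because $u$ is the only Speh representation whose product with $u\nu^{-1}$ is reducible. Hence $U_-$ is empty and $\pi=\tau$.

The full proof has three steps.
\begin{enumerate}
\item We show that only the segments $\nu^{\pm1/2}$, for a symplectic group, can have odd multiplicity in a unitary $\pi$ (Proposition~\ref{prop:parity}). This comes down to showing that a certain intertwining operator is not a scalar.
\item When all multiplicities are even, we argue as above (Theorem~\ref{thm:even}).
\item When $\nu^{\pm1/2}$ has odd multiplicity, we apply Step (2) to the irreducible subquotients of $\nu^{1/2}\rtimes\pi$.
\end{enumerate}
Steps (2) and (3) take about a page. They replace the reduction to minimal counter examples and the four derivative computations of \cite[\S5]{Lo26}.

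Several ingredients come from earlier work. Passing from $\pi$ to $\tau$ is Lo's ``Arthurization'', which has antecedents in \cite{Tad86} and \cite{AM25}. The deformation used in Step (1) is also taken from \cite{Lo26}. Lemma~\ref{lem:key} rests on a lemma of Kang--Kashiwara--Kim--Oh (\cite[Lemma~3.1]{KKKO15}), carried over to $p$-adic groups by Lapid--M\'inguez in a formulation due to Henniart (\cite[Lemma~2.1]{LM18}). An auxiliary twisted Speh representation is used, in a different way, in \cite{AM25}.

Apart from classical facts on Jacquet modules and intertwining operators, we quote three irreducibility theorems, due to Tadi\'c, M{\oe}glin and Lapid--Tadi\'c. They are stated in \S\ref{sec:Speh}. In contrast with \cite{Lo26}, we do not use
\begin{enumerate}
\item the irreducibility criterion of Bo\v{s}njak--Stadler (\cite{BS25});
\item the classification of complementary Arthur representations (\cite{HJLLZ25,AM25}), which relies on Arthur's local intertwining relation;
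\item extended multi-segments and their non-vanishing criterion.
\end{enumerate}
The special cases of these results that we need are proved directly.

\subsection*{Structure of the paper}
Standard facts are collected in \S\ref{sec:prelim}. In \S\ref{sec:Speh} we prove the irreducibility statements that we need and the easier direction of Theorem~\ref{thm:main}. Steps (1), (2) and (3) occupy \S\ref{sec:parity}, \S\ref{sec:even} and \S\ref{sec:proof}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Representations are smooth and of finite length. Normalized parabolic induction is written $\times$ for general linear groups and $\rtimes$ for $G_n$. An empty product is the trivial representation of $\GL_0(F)$. We write $\Pi^\vee$ for the contragredient of $\Pi$, and $\Pi^h=\overline{\Pi}{}^\vee$ for its Hermitian dual. For irreducible $\sigma$, the representations $\sigma\rtimes\pi$ and $\sigma^\vee\rtimes\pi$ have the same composition factors.

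\subsection{Segments}
Let $\St(\rho,a)$ be the irreducible subrepresentation of $\rho\nu^{\frac{a-1}2}\times\dots\times\rho\nu^{\frac{1-a}2}$. A \emph{segment} is a representation $\Delta=\St(\rho,a)\nu^{e}$ with $e\in\R$, and $e(\Delta)=e$ is its \emph{center}.

A \emph{word} of a representation $\sigma$ of a general linear group is a sequence of irreducible supercuspidal representations whose tensor product is a subquotient of a Jacquet module of $\sigma$. The only word of $\Delta$ is $(\rho\nu^{e+\frac{a-1}2},\dots,\rho\nu^{e+\frac{1-a}2})$. By the geometric lemma (\cite{BZ77}), the words of $\sigma\times\sigma'$ are the shuffles of a word of $\sigma$ with a word of $\sigma'$.

\subsection{Langlands classification}
We use the subrepresentation form of the Langlands classification. If $\sigma$ is the socle of $\Delta_1\times\dots\times\Delta_f$, with $e(\Delta_1)\leq\dots\leq e(\Delta_f)$, we let $\m(\sigma)$ be the formal sum $\Delta_1+\dots+\Delta_f$.

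The standard modules of $G_n$ that we meet have the form $\Delta_1\times\dots\times\Delta_f\rtimes\pi_{\mathrm{temp}}$, with $e(\Delta_1)\leq\dots\leq e(\Delta_f)<0$ and $\pi_{\mathrm{temp}}$ irreducible tempered. The socle of such a module is irreducible and occurs once. It is Hermitian, since our segments are isomorphic to their complex conjugates.

\begin{lemma}\label{lem:criterion}
If $\Pi\neq0$ and $\Pi^h$ embed into the same standard module of this form, then $\Pi$ is irreducible.
\end{lemma}

\begin{proof}
The socle of the standard module is the socle of $\Pi$ and of $\Pi^h$. Being Hermitian, it is also a quotient of $\Pi$. It occurs only once, so it is all of $\Pi$.
\end{proof}

A tempered representation of purely bad parity is irreducibly induced from bad segments of center $0$, and every such induction is irreducible (\cite{Art13} and Theorem~\ref{thm:Moeglin}). So the standard modules of the representations $\pi$ of purely bad parity are exactly
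\[
M(\pi)=\Delta_1\times\dots\times\Delta_f\rtimes\one,\qquad \Delta_i\text{ bad},\quad e(\Delta_1)\leq\dots\leq e(\Delta_f)\leq0 .
\]
Put $\m(\pi)=\sum_i(\Delta_i+\Delta_i^\vee)$. This sum determines $\pi$. It is the $L$-parameter of $\pi$, with the trivial summand omitted in the symplectic case.

\begin{lemma}\label{lem:Langlands}
Let $\sigma_1,\dots,\sigma_k$ be bad and irreducible, and let $\pi$ be of purely bad parity. The representation $\tau$ defined by
\[
\m(\tau)=\m(\pi)+\sum_i\big(\m(\sigma_i)+\m(\sigma_i^\vee)\big)
\]
occurs exactly once in $\sigma_1\times\dots\times\sigma_k\rtimes\pi$. Similarly, the representation attached to $\sum_i\m(\sigma_i)$ occurs exactly once in $\sigma_1\times\dots\times\sigma_k$.
\end{lemma}

\begin{proof}
Give a segment $\Delta$ of $\GL_d(F)$ the weight $d\,e(\Delta)^2$, and extend this additively to formal sums. In a standard module, the constituents other than the socle have strictly smaller Langlands exponent in the dominance order (\cite[XI.2.13]{BW00}), and hence strictly smaller weight. In the Grothendieck group, an irreducible representation therefore equals its standard module modulo standard modules of smaller weight. Products of standard modules are standard in that group, and weights add. The lemma follows.
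\end{proof}

In either case we call this constituent the \emph{Langlands subquotient}.

\subsection{Induced representations as spaces of sections}
Let $W_1\subset\dots\subset W_n$ be the standard isotropic flag of $G_n$. A parabolically induced representation is the space of sections of an equivariant sheaf on a variety of flags, which is compact and totally disconnected. The value $f(g)$ is the value of the section $f$ at the translate of the standard flag by $g^{-1}$. A section over a closed subset extends to the whole variety. Partitions into compact open sets give the following principle.
\begin{enumerate}[label=(P)]
\item\label{P} Let $S$ be a space of sections that is stable under multiplication by locally constant functions. If $S$ maps onto the fiber at each point of an open set $O$, then $S$ contains every section that vanishes outside $O$.
\end{enumerate}

\subsection{Unitarity}
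We need three standard facts; see for instance \cite[\S2]{MuT11}. Let $\sigma$ be an irreducible unitary representation of a general linear group, and let $\pi$ be irreducible.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} If $\pi$ is unitary, then $\sigma\rtimes\pi$ is a direct sum of irreducible unitary representations.
\item\label{U2} If $\pi$ is Hermitian and $\sigma\rtimes\pi$ is irreducible and unitary, then $\pi$ is unitary.
\item\label{U3} Suppose that $\sigma\nu^s\rtimes\pi$ is irreducible and Hermitian for all $s$ in an interval, and unitary for one such $s$. Then all its irreducible subquotients are unitary for every $s$ in the closure of the interval.
\end{enumerate}

\section{Generalized Speh representations}\label{sec:Speh}

For $a,b\geq1$, the (generalized) \emph{Speh representation} $u_\rho(a,b)$ is defined by
\[
\m(u_\rho(a,b))=\St(\rho,a)\nu^{\frac{1-b}2}+\St(\rho,a)\nu^{\frac{3-b}2}+\dots+\St(\rho,a)\nu^{\frac{b-1}2}.
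\]
It is self-dual and unitary (\cite{Tad86}). It is good if $\frac{a+b}2\in\alpha_\rho+\Z$, and bad otherwise. With $u_\rho(a,0)$ understood as the empty product, the Langlands classification gives
\begin{equation}\label{eq:peel}
u_\rho(a,b)\hookrightarrow\St(\rho,a)\nu^{\frac{1-b}2}\times u_\rho(a,b-1)\nu^{\frac12}.
\end{equation}

\subsection{Three irreducibility theorems}

\begin{thm}[{\cite[Theorems~1.1 and 1.2]{Tad14}}]\label{thm:Tadic}
For $s,s'\in\R$, the product $u_\rho(a,b)\nu^s\times u_{\rho'}(a',b')\nu^{s'}$ is reducible if and only if
\[
\rho\cong\rho',\qquad |s-s'|-\tfrac{|a-a'|+|b-b'|}2\in\Z_{>0},\qquad |s-s'|<\tfrac{a+b+a'+b'}2 .
\]
A product of several twisted Speh representations is irreducible if and only if the product of any two of them is.
\end{thm}

In particular, a product of Speh representations is irreducible, self-dual and unitary.

\begin{thm}[{\cite[\S4.2]{Moe11a}, \cite[Proposition~5.1]{Moe11b}}]\label{thm:Moeglin}
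Let $U$ be a product of bad Speh representations, let $V$ be a product of Speh representations, and let $0<s<\frac12$. If $\pi_0$ is of Arthur type and of good parity, then $V\nu^s\times U\rtimes\pi_0$ is irreducible. The representations of purely bad parity that are of Arthur type are exactly those of the form $U\rtimes\one$.
\end{thm}

This form of the statement is recalled in \cite[Theorem~2.1]{HJLLZ25}. We use it only for $\pi_0=\one$ and for the representation $\pi_0=\nu^0\rtimes\one$ of $\Sp_2(F)$.

\begin{thm}[{\cite[Theorem~1.2]{LT20}}]\label{thm:LT}
If $\sigma=u_\rho(a,b)\nu^s$ is bad, then $\sigma\rtimes\one$ is irreducible.
\end{thm}

Indeed, the cited theorem says that for a ladder representation $\sigma$ with no $\rho\nu^{\pm\alpha_\rho}$ in its support, $\sigma\rtimes\one$ is irreducible if and only if $\sigma_+\times(\sigma^\vee)_+$ is. Here the subscript retains the segments of positive center. In our case, either one factor is empty or the two have the same lowest segment, and Theorem~\ref{thm:Tadic} applies. The statement is also contained in \cite[Theorem~5.3]{Ato22}.

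\subsection{Inductions from products of twisted Speh representations}
The next lemma could be deduced from \cite{BS25}. We prove it by the familiar method of embedding into a standard module one segment at a time; compare \cite[Proposition~5.2]{Lo26}. Part (b) will be applied with $V$ empty, but the induction needs the general form.

\begin{lemma}\label{lem:irr}
Let $U$ be a product of bad Speh representations, and let $V$ be a product of pairwise distinct good Speh representations.
\begin{enumerate}[label=(\alph*)]
\item The representation $V\nu^{-1/2}\times U\rtimes\one$ is irreducible.
\item Let $u=u_\rho(a,b)$ be bad and not a factor of $U$. Suppose that $b'\geq b+2$ for every factor $u_{\rho'}(a',b')$ of $V$. Then $u\nu^{-1}\times V\nu^{-1/2}\times U\rtimes\one$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together by induction on the rank. Write the representation as $\Pi=\sigma_1\times\dots\times\sigma_k\rtimes\one$, where each $\sigma_i$ is a Speh representation twisted by some $\nu^{-t}$ with $t\in\{0,\frac12,1\}$. By the hypotheses and Theorem~\ref{thm:Tadic}, $\sigma_i\times\sigma_j$ and $\sigma_i\times\sigma_j^\vee$ are irreducible for $i\neq j$. By Theorem~\ref{thm:LT}, $\sigma_i\rtimes\one\cong\sigma_i^\vee\rtimes\one$. So we may permute and dualize the factors without changing $\Pi$. In particular $\Pi\cong\Pi^h$, and by Lemma~\ref{lem:criterion} it suffices to embed $\Pi$ into a standard module.

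Let $e\leq0$ be the smallest center of a segment of any $\sigma_i$. If $k=0$ or $e=0$, then $\Pi$ is tempered and irreducible. Assume $e<0$. Among the factors having a segment $\Delta$ of center $e$, let $\sigma_1=u_{\rho'}(a',b')\nu^{-t}$ be one with $t$ maximal. Put $u'=u_{\rho'}(a',b'-1)$. By \eqref{eq:peel},
\[
\Pi\hookrightarrow\Delta\rtimes\Pi',\qquad\Pi'=u'\nu^{\frac12-t}\times\sigma_2\times\dots\times\sigma_k\rtimes\one .
\]
We check that the induction hypothesis applies to $\Pi'$.
\begin{itemize}
\item If $t=1$, then $u'=u_\rho(a,b-1)$ is not a factor of $V$, so $\Pi'$ is as in (a).
\item If $t=\frac12$, then $u'$ joins $U$. In case (b), $u'\not\cong u$ because $b'-1>b$.
\item If $t=0$, we replace $u'\nu^{1/2}$ by its dual, so that $u'$ joins $V$. Since $u'\nu^{-1/2}$ has the segment $\Delta$, the maximality of $t$ shows that $u'$ is not already a factor of $V$. In case (b) it also gives $e=\frac{1-b'}2<-\frac{b+1}2$, that is, $b'-1\geq b+2$.
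\end{itemize}
Thus $\Pi'$ is irreducible. All segments of $\m(\Pi')$ have center at least $e$, so $\Delta\rtimes M(\Pi')$ is a standard module, and it contains $\Pi$.
\end{proof}

We can now prove the easier direction of Theorem~\ref{thm:main}. The next lemma will serve for the converse as well.

\begin{lemma}\label{lem:half}
Let $\pi$ be a unitary representation of $\Sp_{2n}(F)$ of purely bad parity. Then all irreducible subquotients of $\nu^{1/2}\rtimes\pi$ are unitary.
\end{lemma}

\begin{proof}
Let $0\leq s<\frac12$. The characters $\nu^{\pm s}$ commute with all bad segments, and $\nu^s\rtimes\one\cong\nu^{-s}\rtimes\one$. Hence $\nu^{s}\rtimes M(\pi)\cong\nu^{-s}\rtimes M(\pi)$, and this is a standard module after reordering. (For $s=0$, its tempered part is irreducible by Theorem~\ref{thm:Moeglin}.) It contains both $\nu^s\rtimes\pi$ and its Hermitian dual $\nu^{-s}\rtimes\pi$. By Lemma~\ref{lem:criterion}, these are irreducible, and so they are isomorphic. Now apply \ref{U1} at $s=0$, and then \ref{U3}.
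\end{proof}

\begin{prop}\label{prop:easy}
Let $\pi'$ be of purely bad parity and of Arthur type. Then $\pi'$ is unitary. In the symplectic case, $\nu^{1/2}\rtimes\pi'$ is irreducible and unitary.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:Moeglin}, $\pi'=U\rtimes\one$, which is unitary by \ref{U1}. The second assertion follows from Lemma~\ref{lem:irr}(a) with $V=\nu^0$, and Lemma~\ref{lem:half}.
\end{proof}

\section{The parity constraint}\label{sec:parity}

\subsection{A normal form}
The following lemma performs the Arthurization of \cite{Lo26} in one step.

\begin{lemma}\label{lem:normal}
Let $\pi$ be of purely bad parity. There is a unique expression
\begin{equation}\label{eq:normal}
\m(\pi)=\m(V\nu^{-1/2})+\m(V\nu^{1/2})+2\sum_u c_u\,\m(u),
\end{equation}
where $V=V(\pi)$ is a product of pairwise distinct good Speh representations, $u$ runs over the bad Speh representations, and the $c_u=c_u(\pi)$ are integers, almost all zero. Let $U_\pm$ be the product in which each $u$ appears $\max(\pm c_u,0)$ times. Then the Langlands subquotient of $U_-\rtimes\pi$ is $V\nu^{-1/2}\times U_+\rtimes\one$.
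\end{lemma}

\begin{proof}
The bad segments $\Delta=\St(\rho,a)\nu^{-b/2}$ of negative center correspond bijectively to the good Speh representations $v=u_\rho(a,b)$, and
\begin{align*}
\Delta+\Delta^\vee&=\m(u_\rho(a,b+1))-\m(u_\rho(a,b-1))\\
&=\m(v\nu^{-1/2})+\m(v\nu^{1/2})-2\m(u_\rho(a,b-1)).
\end{align*}
By the first line, the $\m(u)$ form a basis of the group of self-dual integral combinations of bad segments. Segments of center $0$ have even multiplicity in $\m(\pi)$. So, by the second line, \eqref{eq:normal} holds modulo $2$ exactly when $V$ is the product of those $v$ for which $\Delta$ has odd multiplicity. This proves existence and uniqueness. The last assertion follows from Lemmas~\ref{lem:Langlands} and \ref{lem:irr}(a).
\end{proof}

We call the character $\nu^0$ of $\GL_1(F)$ \emph{exceptional} when $G_n$ is symplectic. No other Speh representation is exceptional. The rest of this section gives a direct proof of the following result, which is \cite[Proposition~4.6]{Lo26}.

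\begin{prop}\label{prop:parity}
If $\pi$ is unitary and of purely bad parity, then $V(\pi)$ is empty or is the exceptional character.
\end{prop}

\subsection{The intertwining operator}
Let $\sigma$ be an irreducible self-dual unitary representation of $\GL_n(F)$. Let $P$ be the stabilizer of $W_n$ in $G_n$, let $N$ be its unipotent radical, and let $w$ be a Weyl element conjugating $P$ to its opposite. Fix a unitary isomorphism $w\sigma\cong\sigma$, and consider the standard intertwining operator
\[
J_\sigma(s)\colon\sigma\nu^s\rtimes\one\to\sigma\nu^{-s}\rtimes\one,\qquad J_\sigma(s)f(g)=\int_Nf(w^{-1}xg)\,dx .
\]
We realize all these representations on one inner product space, by restriction to a maximal compact subgroup. By \cite[IV.1, IV.3]{Wal03}, $J_\sigma(s)$ is meromorphic, and for imaginary $s$ the operator $J_\sigma(s)^*J_\sigma(s)$ is the scalar $j_\sigma(s)$, where $j_\sigma$ is Harish-Chandra's $j$-function.

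Let $r$ be the order of the pole of $J_\sigma$ at $0$, and put $K_\sigma=\lim_{s\to0}s^rJ_\sigma(s)$. Letting $s\to0$ along the imaginary axis, we see that $j_\sigma$ has a pole of order $2r$ and that $K_\sigma$ is a nonzero multiple of a unitary automorphism of $\sigma\rtimes\one$.

The next lemma is a well-known criterion; see \cite[\S2]{MuT11}.

\begin{lemma}\label{lem:scalar}
If $\sigma\nu^s\rtimes\one$ is irreducible and unitary for all small $s>0$, then $K_\sigma$ is a scalar.
\end{lemma}

\begin{proof}
The form $(J_\sigma(s)f,f')$ is invariant, so it is a multiple of a positive definite form. Hence $z_s s^rJ_\sigma(s)\geq0$ for some $z_s$ of modulus $1$. Passing to a limit gives $zK_\sigma\geq0$ with $|z|=1$. A nonnegative operator that is a multiple of a unitary one is a scalar.
\end{proof}

For a single Speh representation, we prove a strong form of the statement that $K_\sigma$ is not a scalar. We regard $\sigma\rtimes\one$ as a space of sections over the maximal isotropic subspaces $\Lambda$.

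\begin{lemma}\label{lem:one}
Let $v=u_\rho(a,b)$ be good and not exceptional, and put $n=abd_\rho$. Let $\Gamma\subset v\rtimes\one$ consist of the sections that vanish at every $\Lambda$ with $\dim(\Lambda\cap W_n)\geq ad_\rho$. Then the map $\Gamma\to v$, $f\mapsto(K_vf)(1)$, is surjective.
\end{lemma}

\begin{proof}
Since $\Gamma$ is $P$-stable and $v$ is irreducible, it suffices to show that the map is nonzero.

We first compute $r$. Let $\rho\nu^{x_1},\dots,\rho\nu^{x_{ab}}$ be the supercuspidal support of $v$, and put $o_\alpha(x)=2\delta_{x,0}-\delta_{x,\alpha}-\delta_{x,-\alpha}$. At a real point $x$, the $j$-functions of $\rho\nu^x\times\rho$ and of $\rho\nu^x\rtimes\one$ have poles of order $o_1(x)$ and $o_{\alpha_\rho}(x)$, respectively, a negative order meaning a zero (\cite[\S5.4]{Sil79}, \cite{Sil80}). The product formula for $j$-functions (\cite[IV.3]{Wal03}) therefore gives
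\[
2r=\sum_{i<k}o_1(x_i+x_k)+\sum_io_{\alpha_\rho}(x_i).
\]
The multiplicity of $x$ among the $x_i$ is $n_x=\min(a,b,\frac{a+b}2-|x|)$ if $\frac{a+b}2-|x|\in\Z_{\geq0}$, and $n_x=0$ otherwise. Hence $n_0+n_{1/2}=\min(a,b)$, and
\[
\sum_{i,k}o_1(x_i+x_k)=\sum_x(n_x-n_{x+1})^2=2\min(a,b),\qquad\sum_io_1(2x_i)=2n_0-2n_{1/2}.
\]
Together with $\sum_io_{\alpha_\rho}(x_i)=2n_0-2n_{\alpha_\rho}$, this yields
\[
r=\min(a,b)-n_{\alpha_\rho}.
\]
As $v$ is good, $r=0$ unless $\alpha_\rho=1$ and $a=b$, in which case $r=1$.

Suppose $r=0$. The sections supported in the open cell $Pw^{-1}N$ lie in $\Gamma$. For them, $(K_vf)(1)$ is the integral over $N$ of an arbitrary locally constant, compactly supported function with values in $v$. This can be nonzero.

Suppose $r=1$. Then $G_n=\Sp_{2n}(F)$, $\rho=\nu^0$ and $a=b\geq2$. After translating by $w$, it suffices to find a holomorphic family $f_s\in v\nu^s\rtimes\one$, supported where $\dim(\Lambda\cap w^{-1}W_n)\leq1$, such that
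\[
J_v(s)f_s(w)=\int_{X={}^tX}f_s(\bar n(X))\,dX,\qquad\bar n(X)=\sm10X1,
\]
has a pole at $0$. Put $m(g)=\diag(g,{}^tg^{-1})$ for $g\in\GL_n(F)$, and $g_z=\sm{1_{n-1}}0z1$ for $z\in F^{n-1}$. Let $\iota$ embed $\SL_2(F)$ along the $n$-th hyperbolic plane, and put $h=\iota\sm0{-1}10$. The group $h^{-1}\bar Nh$, where $\bar N=\{\bar n(X)\}$, is parametrized by
\[
\gamma(y,Y,z)=\iota\sm1y01\,\bar n(\diag(Y,0))\,m(g_z),
\]
with $y\in F$ and $Y$ symmetric of size $n-1$. Fix $\xi\in v$ and $\xi^\vee\in v^\vee$. Let $C$ be the set of $\gamma(y,Y,z)$ with all coordinates in a sufficiently small ideal. Define $f_s$ to be supported on $PhC$ and equal to $\xi$ on $hC$. The support condition holds because $h^{-1}W_n\cap w^{-1}W_n$ is a line.

Almost every $X$ is uniquely of the form ${}^tg_z\diag(Y,t)g_z$ with $t\in F^\times$, and then $dX=|t|^n\,dY\,dz\,d^\times t$. From $\sm10t1=\sm{t^{-1}}10t\sm0{-1}10\sm1{t^{-1}}01$ we get
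\[
\bar n(X)\in N\,m(g_z^{-1}d_t)\,h\,\gamma(t^{-1},Y,z),\qquad d_t=\diag(1,\dots,1,t^{-1}).
\]
Since $g_z$ fixes $\xi^\vee$ for small $z$, it follows that $\langle J_v(s)f_s(w),\xi^\vee\rangle$ is a nonzero constant times
\[
\int_{|t|\geq T}|t|^{\frac{n-1}2-s}\,\langle v(d_t)\xi,\xi^\vee\rangle\,d^\times t
\]
for some $T>0$. As $a=b$, the Jacquet module of $v$ of type $(1,n-1)$ is $\nu^0\otimes v'$ for an irreducible $v'$ (\cite{KL12}). By Casselman's asymptotic formula (\cite[I.4]{Wal03}), $\langle v(d_t)\xi,\xi^\vee\rangle=c\,|t|^{-\frac{n-1}2}$ for large $|t|$, with $c\neq0$ for suitable $\xi$ and $\xi^\vee$. So the integral has a pole at $s=0$.
\end{proof}

\begin{lemma}\label{lem:several}
Let $V$ be a product of pairwise distinct good Speh representations, at least one of which is not exceptional. Then $K_V$ is not a scalar.
\end{lemma}

\begin{proof}
Among the non-exceptional factors, choose $v=u_\rho(a,b)$ with $a+b$ maximal, and then with $a$ minimal. Write $V=v\times V'$, where $v$ and $V'$ are representations of $\GL_k(F)$ and $\GL_l(F)$, and put $n=k+l$. The letter $\omega=\rho\nu^{1-\frac{a+b}2}$ occurs in $v$ only as the last letter of its lowest segment, which has length $a$. By the choice of $v$, it can occur in $V'$ only as the last letter of longer segments. Therefore:
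\begin{enumerate}[label=(W)]
\item\label{W} $\omega$ is the $a$-th letter of some word of $v$. It is never among the first $a-1$ letters of a word of $v$, nor among the first $a$ letters of a word of $V'$.
\end{enumerate}

Fix an isomorphism $R\colon V'\times v\to v\times V'$, and use the same letter for the map it induces on $G_n$. The operator $J_V(s)$ is the composite of $\id\rtimes J_{V'}(s)$, the operator induced from $v\nu^s\times V'\nu^{-s}\to V'\nu^{-s}\times v\nu^s$, the operator $\id\rtimes J_v(s)$, and a multiple of $R$. The leading coefficients of these maps at $s=0$ are all invertible, the second being a multiple of $R^{-1}$. So $K_V$ is a multiple of $RAR^{-1}(\id\rtimes K_{V'})$, where $A=\id\rtimes K_v$. Suppose that $K_V$ is a scalar. Then
\begin{equation}\label{eq:RA}
RA=(\id\rtimes K')R\qquad\text{for some endomorphism $K'$ of $V'\rtimes\one$}.
\end{equation}

We regard $V'\times v\rtimes\one$ as sections over the isotropic flags $W\subset\Lambda$ of dimensions $l$ and $n$. Restricting a section to $\Lambda=W_n$ gives an element of $V'\times v$. Let $Z$ be the closed set of flags with $\Lambda\supset W_k$, and put
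\[
S=\big\{(Af)|_{\Lambda=W_n}\ :\ f\text{ vanishes on }Z\big\}\subset V'\times v .
\]
Let $p\colon V'\times v\to v\otimes V'$ be the surjection $\phi\mapsto(R\phi)(1)$.

\emph{First, $p(S)=0$.} Let $f$ vanish on $Z$. Since $R$ acts separately for each $\Lambda$, the section $Rf$ vanishes at all flags $W_k\subset\Lambda$. The operator $\id\rtimes K'$ acts separately for each first member of the flag, so it preserves this property. By \eqref{eq:RA}, $RAf$ vanishes at $W_k\subset W_n$, as claimed.

\emph{Second, $S$ contains every section vanishing outside the open set}
\[
O=\{W\subset W_n\ :\ \dim\,(W_k+W)/W\geq ad_\rho\}.
\]
Indeed, $A$ acts separately for each $W$, so $S$ is stable under multiplication by locally constant functions. Fix $W\in O$. The flags with first member $W$ correspond to the maximal isotropic subspaces $\Lambda/W$ of $W^\perp/W$, and on sections over them $A$ acts as $\id\otimes K_v$. For such a flag in $Z$, the intersection of $\Lambda/W$ and $W_n/W$ contains $(W_k+W)/W$, so it has dimension at least $ad_\rho$. Hence the sections supplied by Lemma~\ref{lem:one} extend to global sections vanishing on $Z$, and $S$ maps onto the fiber at $W$. Now apply \ref{P}.

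Thus $p$ factors through restriction to the complement of $O$. We apply the geometric lemma to the orbits of the stabilizer of $W_k$ in this complement. It shows that $v$ is a subquotient of some $\lambda'\times\lambda$, where $\lambda'$ and $\lambda$ are the first factors of irreducible subquotients of Jacquet modules of $V'$ and $v$, and $\lambda$ is a representation of $\GL_i(F)$ with $i<ad_\rho$. So every word of $v$ is a shuffle of an initial part of a word of $V'$ with fewer than $a$ initial letters of a word of $v$. This contradicts \ref{W}.
\end{proof}

\subsection{Proof of \texorpdfstring{Proposition~\ref{prop:parity}}{Proposition 4.2}}
Put $V=V(\pi)$. By Lemma~\ref{lem:normal} and \ref{U1}, the representation $U_+\rtimes(V\nu^{1/2}\rtimes\one)$ is irreducible and unitary. By \ref{U2}, so is $V\nu^{1/2}\rtimes\one$. For $0<s<\frac12$, the representation $V\nu^s\rtimes\one$ is irreducible by Theorem~\ref{thm:Moeglin}, hence Hermitian, and hence unitary by \ref{U3}. So $K_V$ is a scalar by Lemma~\ref{lem:scalar}. By Lemma~\ref{lem:several}, every factor of $V$ is exceptional.\qed

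\begin{remark}
A reader willing to quote \cite[Theorem~1.3]{HJLLZ25}, as is done in \cite{Lo26}, may skip Lemmas~\ref{lem:scalar}--\ref{lem:several}. By that theorem, the unitarity of $V\nu^s\rtimes\one$ forces $v\rtimes\one$ to be irreducible for each factor $v=u_\rho(a,b)$ of $V$. By \cite[Theorem~1.1]{LT20}, $\rho\nu^{\alpha_\rho}$ is then not in the support of $v$, so $v$ is exceptional.
\end{remark}

\section{The case of even multiplicities}\label{sec:even}

In this section we prove the following theorem.

\begin{thm}\label{thm:even}
Let $\pi$ be unitary and of purely bad parity. If $V(\pi)$ is empty, then $\pi$ is of Arthur type.
\end{thm}

It rests on the next lemma. The last paragraph of the proof is the special case of \cite[Lemma~2.1]{LM18} that we need.

\begin{lemma}\label{lem:key}
Let $\sigma$ and $\theta$ be bad irreducible representations of $\GL_k(F)$ and $\GL_l(F)$, with $\theta$ self-dual, and let $\pi$ be of purely bad parity. Suppose that the Langlands subquotient $\tau$ of $\theta\rtimes\pi$ is a subrepresentation. If $\sigma\rtimes\tau$ is irreducible, then so is $\sigma\times\theta$.
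\end{lemma}

\begin{proof}
Suppose that $S$ is a nonzero proper subrepresentation of $\sigma\times\theta$. We may assume that the Langlands subquotient of $\sigma\times\theta$ occurs in $S$. Otherwise, we replace $\sigma$ by $\sigma^\vee$, and $S$ by its annihilator in $(\sigma\times\theta)^\vee=\sigma^\vee\times\theta$.

The Langlands subquotient of $\sigma\times\theta\rtimes\pi$ then occurs in $S\rtimes\pi$. It is isomorphic to the irreducible subrepresentation $\sigma\rtimes\tau$, and it occurs only once by Lemma~\ref{lem:Langlands}. Hence
\begin{equation}\label{eq:inclusion}
\sigma\rtimes\tau\subset S\rtimes\pi\qquad\text{inside}\quad\sigma\times\theta\rtimes\pi .
\end{equation}

Regard $\sigma\times\theta\rtimes\pi$ as sections over the isotropic flags $W\subset W'$ of dimensions $k$ and $k+l$. The subspace $\sigma\rtimes\tau$ is stable under multiplication by locally constant functions of $W$. It maps onto every fiber, since it is a nonzero subrepresentation and $\sigma\otimes\theta\otimes\pi$ is irreducible. By \ref{P}, its restriction to $W'=W_{k+l}$ is all of $(\sigma\times\theta)\otimes\pi$. But the restriction of $S\rtimes\pi$ is $S\otimes\pi$. This contradicts \eqref{eq:inclusion}.
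\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Lemma~\ref{lem:normal}, the Langlands subquotient of $U_-\rtimes\pi$ is $\tau=U_+\rtimes\one$. It is a subrepresentation by \ref{U1}. Suppose that $U_-$ has a factor $u$. Then $u$ is not a factor of $U_+$, so $u\nu^{-1}\rtimes\tau$ is irreducible by Lemma~\ref{lem:irr}(b). On the other hand, $u\nu^{-1}\times U_-$ is reducible by Theorem~\ref{thm:Tadic}. This contradicts Lemma~\ref{lem:key}. So $U_-$ is empty, and $\pi=U_+\rtimes\one$ is of Arthur type.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives the sufficiency of (i) and (ii), and the irreducibility assertion. Conversely, let $\pi$ be unitary. If $V(\pi)$ is empty, then (i) holds by Theorem~\ref{thm:even}. Otherwise, $G_n=\Sp_{2n}(F)$ and $V(\pi)=\nu^0$ by Proposition~\ref{prop:parity}.

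Count, with multiplicity, the characters $\nu^x$ of $\GL_1(F)$, $x\in\R$, in a supercuspidal support. A bad Speh representation has an even number of them, because $u_{\nu^0}(a,b)$ is bad only when $a+b$ is odd. By Lemma~\ref{lem:normal}, $\pi$ has an odd number. So every irreducible subquotient $\pi_1$ of $\nu^{1/2}\rtimes\pi$ has an even number, and hence $V(\pi_1)\neq\nu^0$. Since $\pi_1$ is unitary by Lemma~\ref{lem:half}, Proposition~\ref{prop:parity} and Theorem~\ref{thm:even} show that it is of Arthur type.

By Lemma~\ref{lem:irr}(a), every irreducible subquotient of $\nu^{-1/2}\times\nu^{1/2}\rtimes\pi$ therefore has the form $\nu^{-1/2}\times U\rtimes\one$, with $U$ a product of bad Speh representations. In particular, all its coefficients $c_u$ are nonnegative.

The constituents of $\nu^{-1/2}\times\nu^{1/2}$ are the two bad Speh representations $u_{\nu^0}(1,2)$ and $u_{\nu^0}(2,1)$. Given a bad Speh representation $u$, let $u'$ be one of these two with $u'\not\cong u$, and let $\pi_2$ be the Langlands subquotient of $u'\rtimes\pi$. Then $c_u(\pi)=c_u(\pi_2)\geq0$. Thus $U_-$ is empty, and Lemma~\ref{lem:normal} gives
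\[
\pi=\nu^{-1/2}\times U_+\rtimes\one\cong\nu^{1/2}\rtimes(U_+\rtimes\one).
\]
This is (ii).
\end{proof}

\end{document}
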